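# Stack Distances for Priority Caching and Nested Priority Queues

Claude

*Autonomous unpublished manuscript*

## Abstract

The subject of this paper is the simulation of a cache replacement policy for all cache sizes at once. Let $V$ be the number of distinct items in a trace. For policies that evict the item of lowest priority, the 1970 algorithm of Mattson et al. takes $O(V)$ time per access. Logarithmic bounds are known for LRU, OPT and other special policies. For the class as a whole, and even for LFU, the best worst-case bound we know of is $O(\sqrt V\log V)$, due to Bilardi, Ekanadham and Pattnaik (2011).

We give a deterministic online algorithm for every priority policy that takes $O(\log^2V)$ worst-case time per access and $O(V)$ space. More precisely, an access with stack distance $d$ costs $O(\log^2 d)$. Priorities may also change between accesses, at the same cost per change. If an access never lowers a priority, as in LFU, LRFU and LRU-$K$, we obtain $O(\log V)$ time, which is optimal in the comparison model. The general bound comes from a new data structure for a chain of nested priority queues, in which a single operation deletes the minimum from arbitrarily many queues.

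## 1 Introduction

We consider the exact computation of hit-rate curves for priority-based cache replacement. We show that **every priority policy can be simulated for all capacities in polylogarithmic time per access**, and we give an **optimal algorithm for LFU, LRFU and LRU-$K$**.

A *priority policy* assigns each item a priority that does not depend on the capacity of the cache. On a miss, a full cache evicts its item of lowest priority. Mattson et al. [14] showed that the caches of capacities $1,2,3,\dots$ then have nested contents. The *depth* of an item is the smallest capacity whose cache holds it, and the *stack distance* of an access is the depth of the requested item. A cache of capacity $i$ hits exactly when the stack distance is at most $i$. A histogram of the distances therefore gives the hit rate at every capacity.

The classical algorithm lists the items by depth in a *stack*. An access at depth $d$ moves each prefix minimum of the first $d-1$ entries to the place of the next one, moves the last of them to depth $d$, and puts the requested item on top. This takes $O(V)$ time, and $\Theta(V)$ items may move. For LRU the moving items are contiguous, so a balanced tree gives $O(\log V)$ time [3, 15]. In general they interleave arbitrarily with items that stay in place.

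Bilardi, Ekanadham and Pattnaik [5] gave the first general improvement. They treat *nearly static* priorities, where an access changes only the standing of the requested item. They obtain $O(\sqrt V\log V)$ worst-case time, and $O(\log^2V)$ expected time under probabilistic assumptions. They later reached $O(\log V)$ for the optimal policy OPT, using properties specific to it [6]. To our knowledge, it has remained open whether a polylogarithmic bound holds for all traces and all nearly static policies. We prove that it does.

**Theorem 1.1 (General Policies).** *The stack distances of any priority policy can be computed online and deterministically in $O(V)$ space. An access or a priority change for an item at depth $d$ takes $O(\log^2 d)$ worst-case time. For the first access to an item, $d$ is the number of distinct items seen so far.*

In particular, a trace of $N$ requests takes $O(N\log^2V)$ time. The theorem covers priorities supplied by a predictor of future accesses [13]. It also covers policies that modify other items, such as LFU over a sliding window, which makes one extra change per access.

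Call a policy *monotone* if priorities change only on access and never decrease. Examples are LFU with counts taken over the whole history, and LRFU [11] and LRU-$K$ [16] with retained history. For these we determine the complexity.

**Theorem 1.2 (Monotone Policies).** *The stack distances of any monotone policy can be computed online and deterministically in $O(\log V)$ worst-case time per access and $O(V)$ space. For this class, $\Omega(\log V)$ priority comparisons per access are necessary, even amortized and offline.*

Theorem 1.1 rests on the following data structure. It maintains sets $C_1\subseteq\dots\subseteq C_n$ of distinct keys from a totally ordered universe, all initially empty. For $1\le d\le n$ it supports:

- **Insert**$(x,d)$: add a key $x\notin C_n$ to $C_d,\dots,C_n$.
- **Delete**$(x)$: remove a key $x\in C_n$ from every set.
- **Evict**$(d)$: for every $i<d$ with $C_i\neq\emptyset$, remove $\min C_i$ from $C_i$.
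- **Depth**$(x)$: for $x\in C_n$, return the smallest $i$ with $x\in C_i$.

**Theorem 1.3 (Nested Priority Queues).** *Suppose that $|C_n|\le n+1$ at all times. There is a deterministic data structure that is created in $O(1)$ time and supports all four operations in $O(\log^2n)$ worst-case time. It uses $O(1+\mu)$ space, where $\mu$ is the largest value of $|C_n|$ so far.*

Our main idea is to avoid moving keys at all. Fix a queue and a threshold, and count the keys in that queue up to that threshold. Over an interval of time, either this count stays positive or it reaches zero. In the first case its change is a sum of known terms, whichever keys were evicted. In the second case its final value involves only keys inserted during the interval. So an interval of $m$ operations has a summary of size $O(m)$, although it may move $\Theta(mn)$ keys. We show that adjacent summaries can be merged efficiently and that $O(\log n)$ summaries answer any query.

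Section 3 treats monotone policies. Section 4 derives Theorem 1.1 from Theorem 1.3, which is proved in Section 5.

## 2 Preliminaries

**Notation and Computational Model.** Inside asymptotic bounds, $\log x$ means $\log_2(x+2)$. We use a word RAM whose words can hold a position in the trace, and we measure space in words. The ones in a word can be counted in constant time, by an instruction or by the usual lookup table.

Priorities are supplied by the policy, occupy $O(1)$ words, and are accessed only by constant-time comparisons. Ties are broken by item name, and we compare items by their current priorities. Each request comes with a pointer to the record of its item. Finding that record in a search tree would add $O(\log V)$ time.

**Priority Policies.** Items have unit size. Let $M_i$ be the contents of the cache of capacity $i$, initially empty. There are two kinds of request.

- **Access**$(a,p)$: every cache that lacks $a$ loads it, first evicting its minimum item if it is full. The priority of $a$ then becomes $p$.
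- **Change**$(a,p)$: the priority of a previously seen item $a$ becomes $p$. No cache changes its contents.

**The Stack [14].** After $v$ distinct items have been seen, we have $M_1\subset\dots\subset M_v$ with $|M_i|=i$, and $M_i=M_v$ for $i>v$. An access to an item $a$ at depth $d$ produces

$$
M_i'=\begin{cases}(M_i\setminus\{\min M_i\})\cup\{a\}& i<d,\\ M_i& i\ge d.\end{cases}\tag{1}
$$

Nesting is preserved because, for $A\subseteq B$, the minimum of $B$ is either outside $A$ or equal to $\min A$. The same observation shows that Evict preserves nesting.

A first access fits (1) as well. We *append* $a$ at depth $v+1$ by adding it to every $M_i$ with $i>v$, under any temporary priority. We then apply (1) with $d=v+1$ and report distance $\infty$.

## 3 Monotone Policies

Under a monotone policy the stack is nearly sorted, and one bit per position describes it. The *rank* of an item is its position in decreasing order of priority. Let $T_i$ be the set of items of rank at most $i$, and put $T_0=M_0=\emptyset$. We append a new item with a temporary priority below all others. Every access then moves an item from some rank $\rho$ to a rank $\rho'\le\rho$.

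**Lemma 3.1.** *For $1\le i\le v$, we have $T_{i-1}\subseteq M_i$.*

*Proof.* Appending an item preserves the claim. An access to $a$ gives $T'_{i-1}\subseteq T_{i-1}\cup\{a\}$ and $a\in M_i'$. An item evicted from $M_i$ is the lowest of $i$ items, so it is not in $T_{i-1}$. ∎

**Definition 3.2 (Tight Index).** An index $i\in\{0,\dots,v\}$ is *tight* if $M_i=T_i$.

The indices $0$ and $v$ are tight. By Lemma 3.1, an index $i\ge1$ is tight exactly when the item of rank $i$ lies in $M_i$.

**Lemma 3.3.** *Let $x$ have rank $\rho$. If $\rho$ is not tight, then $x$ has depth $\rho+1$. Otherwise $x$ has depth $\ell+1$, where $\ell$ is the largest tight index below $\rho$.*

*Proof.* In the first case $x\notin M_\rho$, while $x\in T_\rho\subseteq M_{\rho+1}$. In the second case $M_\rho\setminus M_\ell=T_\rho\setminus T_\ell$, so the ranks $\ell+1,\dots,\rho$ occupy the depths $\ell+1,\dots,\rho$. By the first case, the ranks $\ell+1,\dots,\rho-1$ occupy the depths $\ell+2,\dots,\rho$. Only depth $\ell+1$ remains for $x$. ∎

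**Lemma 3.4.** *Suppose that an access moves $a$ from rank $\rho$ to rank $\rho'$. Afterwards, the indices $1,\dots,\rho'-1$ are not tight, the indices $\rho',\dots,\rho$ are tight, and every larger index keeps its status.*

*Proof.* If $1\le i<\rho'$, then $a\in M_i'\setminus T_i'$. If $\rho'\le i\le\rho$, then $T_i'=T_{i-1}\cup\{a\}$. This set is contained in $M_i'$, since no item of $T_{i-1}$ is evicted from $M_i$. If $i>\rho$, then $a\in T_{i-1}\subseteq M_i$, so neither $M_i$ nor $T_i$ changes. ∎

*Proof of Theorem 1.2.* Keep the items in a balanced search tree with subtree sizes, which gives $\rho$ and $\rho'$ in $O(\log V)$ time. Store the positive tight indices as disjoint intervals in a resizable array, in decreasing order. By Lemma 3.3, one binary search gives the stack distance.

To apply Lemma 3.4, find the last interval that contains an index above $\rho$, and trim it to the indices above $\rho$. Discard all later intervals by resetting the length of the array, or discard everything if no such interval exists. Then append $[\rho',\rho]$. On a first access $\rho$ is the new value of $v$, so the whole array is replaced. Each access takes $O(\log V)$ time.

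For the lower bound, take $V-1$ items with arbitrary fixed priorities and an item $z$ below all of them. Access every item once. Then, for each $x\ne z$, access $z$ followed by $x$. After an access to $z$, only $0$ and $V$ are tight. The distance reported for $x$ is therefore its rank plus one. These $O(V)$ accesses sort the priorities, which takes $\Omega(V\log V)$ comparisons. ∎

## 4 General Priority Policies

Once priorities can decrease, Lemma 3.1 fails and the stack need not be close to sorted. This section proves Theorem 1.1, assuming Theorem 1.3. One chain of nested queues would give $O(\log^2V)$ time for a known $V$. We use several chains, so that the cost depends on $d$ and $V$ need not be known.

**Segments.** The item at depth $1$ is kept in a register *top*. For $j\ge0$, define

$$n_j=2^{2^j},\qquad b_0=1,\qquad b_{j+1}=b_j+n_j.$$

Segment $j$ consists of the depths $b_j+1,\dots,b_{j+1}$. It is stored in a chain $Q_j$ of $n_j$ queues,

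$$C_i=M_{b_j+i}\setminus M_{b_j}\qquad(1\le i\le n_j),$$

which is created when it is first needed. Each item records its segment. An ordinary balanced tree on the keys of $Q_j$ provides their overall minimum, denoted $\min Q_j$.

**Lemma 4.1.** *Consider an access to an item $a$ at depth $d$, and let $C_i=M_{b+i}\setminus M_b$ for some $b\ge1$. If $b\ge d$, no $C_i$ changes. Otherwise let $z=\min M_b$. Then $C_i$ becomes $C_i\cup\{z\}$ with one element removed. That element is the minimum of $C_i\cup\{z\}$ if $b+i<d$, and it is $a$ if $b+i\ge d$.*

*Proof.* The case $b\ge d$ is immediate from (1). Otherwise $M_b$ loses $z$ and gains $a$. If $b+i\ge d$, then $M_{b+i}$ is unchanged, so $C_i$ gains $z$ and loses $a$. If $b+i<d$, then $M_{b+i}$ gains $a$ and loses $\min M_{b+i}$, which equals $\min(C_i\cup\{z\})$. ∎

**Algorithm 1: Access$(a,p)$**

```
 1  if a is new: append it at depth v+1 (put it in top, or
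        Insert it into the segment that contains this depth)
 2  if a = top: d ← 1
 3  else
 4      j ← segment of a;  q ← Q_j.Depth(a);  d ← b_j + q
 5      z ← top
 6      for k ← 0 to j−1
 7          Q_k.Insert(z,1);  z ← min Q_k
 8          Q_k.Evict(n_k);   Q_k.Delete(z)
 9      Q_j.Delete(a);  Q_j.Insert(z,1);  Q_j.Evict(q)
10      top ← a
11  set the priority of a to p;  return d (∞ if a was new)
```

*Proof of Theorem 1.1.* We check that Algorithm 1 performs the changes in Lemma 4.1. When it reaches segment $k$, the variable $z$ holds the minimum of the old set $M_{b_k}$. This is true for $k=0$, and Line 7 preserves it.

For $k<j$, every queue of $Q_k$ must receive the incoming item and then lose its minimum. Evict$(n_k)$ does this for all queues except the last. The new $z$ is the overall minimum of $Q_k$, so it has now left every earlier queue that contained it. Delete$(z)$ therefore affects only the last queue, as required.

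In segment $j$, the item $a$ belongs to exactly the queues with $i\ge q$. Line 9 removes $a$ from these queues and removes the minimum from the others, after adding $z$ to all of them. At Line 11 the item $a$ is in no chain, so its priority can be changed freely.

For Change$(a,p)$ with $a\ne$ *top*, compute $q=Q_j.\mathrm{Depth}(a)$, delete $a$, and insert it at depth $q$ with its new priority.

Chain $Q_k$ never holds more than $n_k+1$ keys. A request makes $O(1)$ calls to each of $Q_0,\dots,Q_j$, at a total cost of

$$\sum_{k\le j}O(\log^2n_k)=O(4^j).$$

For $j\ge1$ we have $d>b_j\ge2^{2^{j-1}}$, so this cost is $O(\log^2d)$. The number of keys in a chain never exceeds the number of occupied depths in its segment by more than one. The total space is therefore $O(V)$. ∎

## 5 Nested Priority Queues

We now prove Theorem 1.3. We may assume that $n$ is a power of two, by adding queues that always equal $C_n$.

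*Time* counts updates, that is, calls to Insert, Delete and Evict. A key is *live* if it lies in $C_n$. Evict never changes $C_n$. Write $\mathrm{depth}_t(x)$ for the depth of $x$ after update $t$. Keys enter a queue only through Insert, so the depth of a key never decreases while it stays live. A deleted key may later be inserted again.

### 5.1 Counting Keys

A *threshold* is a key $x$, or a formal value $x^-$ immediately below $x$. A *cell* is a pair $(i,y)$ of a queue index and a threshold. Define

$$r_t(i,y)=\bigl|\{x\in C_i \text{ at time } t:\ x\le y\}\bigr|.$$

This function is nondecreasing in both $i$ and $y$. It determines all depths, because

$$x\in C_i\text{ at time }t\iff r_t(i,x)>r_t(i,x^-).\tag{2}$$

A *signed point* $(d,x,\pm)$ contributes $\pm1$ to every cell $(i,y)$ with $i\ge d$ and $y\ge x$. We record each update by at most two signed points.

| Update | Record |
|---|---|
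| Insert$(x,d)$ | $(d,x,+)$ |
| Delete$(x)$, with $x$ currently at depth $d$ | $(d,x,-)$ |
| Evict$(d)$ | $(1,-\infty,-)$ and $(d,-\infty,+)$ |

Recording a deletion requires one Depth query. Let $\delta_t$ be the total contribution of the record of update $t$.

**Lemma 5.1.** *At every cell, $r_t=\max(0,\ r_{t-1}+\delta_t)$.*

*Proof.* For Insert and Delete, $r_t=r_{t-1}+\delta_t$ by definition. For Evict$(d)$, the value $\delta_t(i,y)$ is $-1$ if $i<d$ and $0$ otherwise. Removing $\min C_i$ decreases $r(i,y)$ exactly when some key of $C_i$ is at most $y$, that is, when $r_{t-1}(i,y)>0$. ∎

Each cell thus follows its own copy of Lindley's queueing recursion [12].

### 5.2 Snapshots

A *block* is a time interval $I=(s,t]$. Its record is the multiset union of the records of its updates, and $\Delta_I=\sum_{\tau\in I}\delta_\tau$.

A cell is *drained in $I$* if $r_\tau=0$ at that cell for some $\tau$ with $s\le\tau\le t$. If $(i,y)$ is drained, then so is every $(i',y')$ with $i'\le i$ and $y'\le y$. A key is *young in $I$* if it is live at time $t$ and its latest insertion up to that time lies in $I$.

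We would like to store the final depths of the young keys, but these can depend on the whole earlier history. The next definition asks for exact depths only where they are needed. This relaxation is what makes merging cheap.

**Definition 5.2 (Snapshot).** A *snapshot* of $I=(s,t]$ assigns a number $\sigma_I(x)\le n$ to each young key $x$, such that

- **(S1)** $\sigma_I(x)\ge\mathrm{depth}_t(x)$;
- **(S2)** $\sigma_I(x)=\mathrm{depth}_t(x)$ whenever the cell $(\mathrm{depth}_t(x),x)$ is drained in $I$.

Let $G_I(i,y)$ be the number of young keys $x\le y$ with $\sigma_I(x)\le i$.

A block with one update has an immediate snapshot. It is $\sigma(x)=d$ for Insert$(x,d)$, and it is empty for the other updates.

**Lemma 5.3.** *Let $I=(s,t]$ have a snapshot.*

1. *Every key counted by $G_I(i,y)$ is counted by $r_t(i,y)$. Moreover, $G_I=r_t$ at each cell that is drained in $I$.*
2. *We have $r_s+\Delta_I\le r_t$, with equality at each cell that is not drained in $I$.*

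*Consequently,*

$$r_t=\max(G_I,\ r_s+\Delta_I).\tag{3}$$

*If $s=0$, then $r_t=G_I$.*

*Proof.* The first assertion of part 1 follows from (S1). Suppose that $r_\tau(i,y)=0$ with $s\le\tau\le t$, and let $x$ be counted by $r_t(i,y)$. Then $x$ was not in $C_i$ at time $\tau$. It was therefore inserted after $\tau$, and it is young. The cell $(\mathrm{depth}_t(x),x)$ is at most $(i,y)$ in both coordinates, so it is drained. By (S2), $\sigma_I(x)\le i$, and $G_I(i,y)$ counts $x$.

For part 2, Lemma 5.1 gives $r_\tau\ge r_{\tau-1}+\delta_\tau$, with equality whenever $r_\tau>0$. Sum this over $\tau\in I$.

Finally, if $s=0$, then every cell is drained because $r_0=0$. ∎

Note that (3) can be evaluated without knowing which cells are drained.

### 5.3 Merging Snapshots

Let $I=(s,t]$ and $J=(t,u]$ be adjacent blocks with snapshots, and put

$$D=G_I+\Delta_J-G_J.$$

A key $x$ that is young in $I\cup J$ is of one of two types.

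- If $x$ is young in $J$, let $\alpha(x)$ be the depth given at its latest insertion, and let $\beta(x)=\sigma_J(x)$.
- Otherwise $x$ is young in $I$ and is not deleted during $J$. Let $\alpha(x)=\sigma_I(x)$ and $\beta(x)=n$.

Let $w(x)$ be the smallest $i$ with $D(i,x)\ge1$, or $n$ if there is none. Define

$$\sigma(x)=\min\bigl(\beta(x),\ \max(\alpha(x),w(x))\bigr).\tag{4}$$

**Lemma 5.4.** *Equation (4) defines a snapshot of $I\cup J$.*

*Proof.* Fix a key $x$ that is young in $I\cup J$, and let $q=\mathrm{depth}_u(x)$.

*Condition (S1).* We have $\beta(x)\ge q$, so it suffices to show that $i=\max(\alpha(x),w(x))$ is at least $q$. This is clear if $i=n$. Otherwise $D(w(x),x)\ge1$. At the cell $(w(x),x)$, Lemma 5.3 gives

$$r_u\ \ge\ r_t+\Delta_J\ \ge\ G_I+\Delta_J\ >\ G_J.$$

By Lemma 5.3(1), this cell is not drained in $J$. Since $i\ge w(x)$, the cell $(i,x)$ is not drained in $J$ either.

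Since $i\ge\alpha(x)$, the key $x$ lies in $C_i$ just after its latest insertion (first type) or at time $t$ (second type). It is not deleted between then and time $u$. It could leave $C_i$ only by being evicted as the minimum of $C_i$. That would leave $r(i,x)=0$ at a time in $J$, which is impossible. Hence $x\in C_i$ at time $u$, and $q\le i$.

*Condition (S2).* Suppose that $(q,x)$ is drained in $I\cup J$, so it is drained in $I$ or in $J$. We show that $\sigma(x)\le q$, in two cases.

First suppose that $G_J(q,x)=r_u(q,x)$. Then $G_J(q,x)$ counts every key that $r_u(q,x)$ counts, including $x$. So $x$ is young in $J$, and $\beta(x)=\sigma_J(x)\le q$.

Now suppose that $G_J(q,x)<r_u(q,x)$. Then $(q,x)$ is not drained in $J$, so it is drained in $I$. At this cell, Lemma 5.3 gives

$$G_I+\Delta_J=r_t+\Delta_J=r_u>G_J.$$

Thus $w(x)\le q$. It remains to show that $\alpha(x)\le q$. If $x$ is young in $J$, this holds because depths do not decrease. Otherwise $\mathrm{depth}_t(x)\le q$, so the cell $(\mathrm{depth}_t(x),x)$ is drained in $I$. Then (S2) for $I$ gives $\alpha(x)=\mathrm{depth}_t(x)\le q$. ∎

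**Lemma 5.5.** *Suppose that $J$ has length $m=O(n)$ and that at most $m$ keys are young in $I$. Given $\sigma_I$, $\sigma_J$ and the updates of $J$ with their records, the snapshot (4) can be computed in $O(m\log n)$ time and $O(m)$ space.*

*Proof.* Sorting by key identifies the last update of each key in $J$. This gives the young keys of $I\cup J$ and the values $\alpha$ and $\beta$.

The function $D$ is the total contribution of $O(m)$ signed points. These are the points $(\sigma_I(x),x,+)$, the record of $J$, and the points $(\sigma_J(x),x,-)$. Build a balanced binary tree whose leaves are the distinct depths of these points in increasing order, each with weight zero. Each node stores the sum of its leaf weights and their largest nonempty prefix sum. Both values can be computed from the children in constant time.

Sweep the points in increasing key order, adding the sign of each point to its leaf. Once all points with key at most $x$ have been added, $D(i,x)$ is the total weight at depths up to $i$. One descent from the root finds the first leaf whose prefix sum is at least $1$, or shows that there is none. This gives $w(x)$. There are $O(m)$ additions and descents, each taking $O(\log m)$ time. ∎

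### 5.4 Depth Queries

A Depth query evaluates (3) at the successive midpoints of a binary search. We use wavelet trees [8, 10] in the following form, which lets all blocks follow the same search.

**Lemma 5.6.** *A multiset of $m\ge1$ points $(d,x)$ with $d\in[1,n]$ can be stored in $O(m)$ space, in $O(m\log m+m\log n)$ time, so that the following holds. Fix a threshold $y$ and any root-to-leaf path in the complete binary tree on $[1,n]$. After $O(\log m)$ initial time, at each internal node of the path we can count in $O(1)$ time the points with $x\le y$ whose depth is at most the midpoint of that node. The path may be chosen adaptively.*

*Proof.* Sort the points by key. Each tree node stores one bit for each point in its depth range, in key order. The bit is zero if the point belongs to the left child. Concatenate the bits of each level, concatenate the levels, and store a cumulative count for each word. This uses $O(m)$ words and counts the zeros in any interval in constant time. The levels are built by successive stable partitions.

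During a descent, maintain three things: the interval of the current node within its level, the number $c$ of its points with key at most $y$, and the number of points with key at most $y$ that lie to its left. A binary search initializes $c$. The zeros among the first $c$ bits of the node give the count for its left child, and hence the requested count. The zeros in its whole interval give the intervals of both children. So all three quantities can be updated in constant time. ∎

The *summary* of a block consists of its snapshot and its updates with their records. It also contains the structures of Lemma 5.6 for the points $(\sigma_I(x),x)$, for the positive recorded points, and for the negative recorded points. For a block that starts at time $0$, we keep only the snapshot and its structure.

**Lemma 5.7.** *Suppose that $(0,t]$ is partitioned into $h$ blocks, each with a summary of size $O(n)$. Then Depth$(x)$ takes $O(h\log n)$ time.*

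*Proof.* Binary search for the depth using (2). In each of the $O(h)$ structures, start two descents, with thresholds $x$ and $x^-$. At a midpoint $i$, they give $G_I$ and $\Delta_I$ at $(i,x)$ and $(i,x^-)$ for all blocks, in $O(h)$ total time. Begin with $r=G_I$ for the first block, and apply (3) to the remaining blocks in time order. This gives $r_t(i,x)$ and $r_t(i,x^-)$. By (2) we know which half contains the depth, and all descents move to that half. ∎

### 5.5 Maintaining the Blocks

It remains to keep a partition into $O(\log n)$ blocks. We adapt the logarithmic method [4], running the merges in the background as in [17]. Assume that $\mu\ge1$.

**The Block Tree.** Divide time into *epochs*. The first epoch is $(0,1]$. The length of each later epoch is the smallest power of two that is at least the length of the previous epoch and at least the number of live keys at its start. Every epoch has length at most $2\mu$.

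Split each epoch recursively into halves, down to single updates. In addition, if an epoch $(e,e']$ has $e>0$, form the *prefix block* $(0,e']$ with children $(0,e]$ and $(e,e']$.

Consider an internal block whose right child has length $m$. Its left child has at most $m$ young keys. This holds either because the left child also has length $m$, or by the choice of the epoch length. By Lemmas 5.5 and 5.6, the summary of the block can be built from those of its children in $O(m\log n)$ time and $O(m)$ space.

**The Schedule.** A leaf is built during its own update. An internal block that ends at time $c$ and has a right child of length $m$ is built during the $m$ updates

$$c+m,\ \dots,\ c+2m-1,$$

using $O(\log n)$ time in each. The block is then *ready*, and its children are discarded. A block is *active* if it is ready and its parent is not.

Both children are ready by time $c+m-1$. Indeed, the right child is either a leaf, ready at time $c$, or has a right child of length $m/2$ and is ready at time $c+m-1$. The left child ends at $c-m$. It is either a leaf or has a right child of length at most $m$, so it is ready by time $(c-m)+2m-1$.

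*Proof of Theorem 1.3.* At time $t$ the active blocks partition $(0,t]$, since each past update has exactly one highest ready ancestor. One active block starts at $0$, and its summary has size $O(\mu)$.

Consider any other active block, and let $m$ be its length. Its parent has length $2m$ or is a prefix block. In both cases the right child of the parent has length $m$. If the parent ends at $c$, then the block starts no earlier than $c-2m$. The parent is not ready, so $c+2m-1>t$. The block therefore lies in $(t-4m,t]$.

It follows that there are at most four such blocks of each length $m$. The lengths are powers of two, at most $2\mu$. So there are $O(\log n)$ active blocks, with summaries of total size $O(\mu)$. By Lemma 5.7, Depth takes $O(\log^2n)$ time.

During update $t$, a merge whose right child has length $m$ is running only if that child ends in $[t-2m+1,\ t-m]$. Distinct blocks of length $m$ that are right children are disjoint, so at most one such merge runs for each $m$. The running merges use $O(\log^2n)$ time per update and $O(\mu)$ space in total. Apart from them, an update builds one leaf and, if it is a deletion, makes one Depth query beforehand. This gives the stated bounds. ∎

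## 6 Related Work

Stack distances and priority policies were introduced by Mattson et al. [14]. Fast exact algorithms have mostly addressed one policy at a time: LRU [3, 15], including recent external-memory and parallel algorithms [2], OPT [6], and the LPR policy of Bilardi and Versaci [7]. The closest earlier work is [5], whose $O(\sqrt V\log V)$ bound applies to all nearly static policies, including LFU and LRFU. An $\Omega(\log V)$ lower bound for computing stack distances appears in [6], by a reduction from element distinctness.

Systems that need curves for other policies usually approximate them by sampling [18, 20]. Those methods also handle settings outside our model. Examples are FIFO, items of different sizes, and the variant of LFU that forgets the count of an evicted item.

Several of our ingredients are standard: Lindley's recursion [12], wavelet trees [8, 10], and the logarithmic method [4, 17]. Lemma 3.1 extends a familiar property of fixed-priority paging, namely that the best $i-1$ pages stay resident in a cache of size $i$ [1]. Drained cells play a role similar to the *bridges* of retroactive priority queues [9]. Equation (3), in which two counting functions are each exact on one side of a staircase, resembles the merging step of Tiskin's unit-Monge multiplication [19]. Our snapshots are designed to keep such a merge valid and small when deletions and queries arrive online.

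## 7 Conclusion

We have shown that every priority policy can be simulated exactly for all capacities in $O(\log^2V)$ worst-case time per request and linear space. This improves the previous $O(\sqrt V\log V)$ bound. For monotone policies, including LFU, LRFU and LRU-$K$, we obtained $O(\log V)$ time, which is optimal for the class in the comparison model.

For general policies, a factor of $\log V$ remains between our upper and lower bounds. Other open directions are an extension to items of different sizes and an experimental comparison with sampling methods, since we have not implemented the algorithms.
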